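\documentclass[aps,12pt,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\parskip=\medskipamount

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{{\bf e}}

\begin{document}

\title{Attainable critical exponents of polymers at sticky boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an $N$-step ideal polymer with arbitrary hopping amplitudes on a semi-infinite lattice with a sticky boundary. We prove that an adsorption transition of order $\theta>1$ can be combined with a fractal dimension $D_f$ of the chain if and only if $D_f\ge 2$, and we construct amplitudes for every such pair. One explicit choice gives a 3rd-order transition with span $N^{1/3}$ and transition width $N^{-1/3}$, which is impossible for monotone amplitudes. We find the limiting distribution of the chain midpoint throughout the critical region and show that, in a suitable coordinate, it depends on $\theta$ only. We also solve the problem in which the amplitudes are multiplied by a factor descending to zero on a lattice of size $K$. This factor changes the finite-size exponents but not the free energy. In particular, the transition with amplitudes $\sqrt{K-k}$, previously identified numerically as being of 3rd order, has width $K^{-1/3}$ but is of 2nd order.
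\end{abstract}

\maketitle

\section{Introduction}
\label{sect:1}

An ideal polymer attached to an attractive wall is one of the few systems whose phase transition can be followed exactly. On a uniform lattice the adsorption transition is of 2nd order, and the span of the desorbed $N$-step chain grows as $N^{1/2}$. It is natural to ask how far these two exponents can be changed by designing the medium. The same question arises for wetting in two dimensions and for the spectral edge of tridiagonal matrices.

Several lines of work bear on it. If the first return probability is prescribed and decays as $N^{-\alpha}$ with $1<\alpha<2$, the order is $\theta=1/(\alpha-1)$ \cite{fisher,giacomin}, and the scaling limit of the set of contacts is known \cite{sohier}. That description contains no information on the distance from the wall. Among spatial models, potentials with an inverse-square tail produce a continuously varying order \cite{ln}, as was proved in \cite{cdh}, but the corresponding Bessel-like walks remain diffusive \cite{alexander}. Anomalously small spans were found in quasiperiodic potentials \cite{henley}. Another class of problems concerns a path pressed to the wall by a weak field, where the exponent $1/3$ and the Airy function appear \cite{abraham,hryniv,isv}, as they do in spiked tridiagonal matrices \cite{bv}.

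Gorsky, Nechaev and Valov \cite{gnv} proposed to control the order through the hopping amplitudes. For the amplitudes $(K-k)^{\chi}$ on the lattice $k=1,\dots,K$, with $\chi=1/2$ and $N\propto K$, they found numerically a span $N^{1/3}$ and a transition width $K^{-1/3}$. They concluded that the order and the fractal dimension are $\theta=D_f=3$. In \cite{gnv2} they observed that the exponent $1/3$ of the span does not depend on $\chi$, and related it to the Airy operator.

Here we solve the problem of tailoring the amplitudes for all continuous transitions with a power-law singularity, $1<\theta<\infty$. There are three results.
\begin{itemize}
\item[I.] For arbitrary bounded amplitudes $a_k>0$ that do not depend on the lattice size, the order is $\theta$ if and only if the condition \eq{eq:crit} holds. The transition width is then $N^{-1/\theta}$, and the chain midpoint has the limiting law \eq{eq:law} in the desorbed phase and in the whole critical region.
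\item[II.] Among these amplitudes, a pair $(\theta,D_f)$ occurs if and only if $D_f\ge2$. The explicit amplitudes \eq{eq:dimer} have $\theta=D_f=3$. Amplitudes that are monotone, or within $O(k^{-2})$ of the uniform ones, can only have $D_f=2$, and the power $k^{-2}$ is sharp.
\item[III.] Multiplying $a_k$ by a descending factor, such as $(1-k/K)^{\chi}$, leaves the free energy unchanged. It replaces the finite-size exponents by the apparent ones \eq{eq:app}. For the model of \cite{gnv} this proves both measured exponents $1/3$, for every $\chi>0$, and shows that the transition is of 2nd order.
\end{itemize}
The representation of a walk by a Krein string is classical \cite{stone,kw}, and the condition \eq{eq:crit} is an application of Kasahara's theorem \cite{kasahara}. The Airy function in the special case $a_k={\rm const}$ of III is familiar from \cite{abraham,bv}. To our knowledge, the midpoint law for general amplitudes, the classification II, and III for general $(\theta,D_f)$ are new.

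The paper is organized as follows. Section \ref{sect:2} relates the order to the amplitudes, and Section \ref{sect:3} derives the midpoint distribution. In Section \ref{sect:4} we determine the attainable exponents. Section \ref{sect:5} treats descending amplitudes, and Section \ref{sect:6} discusses the results.

\section{Adsorption on an inhomogeneous lattice: Mass, resistance and the transition order}
\label{sect:2}

Consider a path on the lattice $k=1,2,\dots$ with bounded amplitudes $a_k>0$ and boundary stickiness $\beta\ge0$. The transfer matrix acts as
\be
(T_\beta\Phi)(k)=a_{k-1}\Phi(k-1)+a_k\Phi(k+1)+\beta\,\delta_{k,1}\Phi(k),\qquad \Phi(0)=0 .
\label{eq:T}
\ee
We fix the common scale of the amplitudes by $\|T_0\|=1$, so the uniform lattice has $a_k=1/2$. Let $\ve=(1,0,0,\dots)$ and $v_n=T_\beta^n\ve$. The partition function of a bridge of $N=2n$ steps and the distribution of its midpoint are
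\be
Z_N=\|v_n\|^2,\qquad Q_N(k)=\frac{v_n(k)^2}{\|v_n\|^2}.
\label{eq:Q}
\ee
Since $\ve$ is a cyclic vector, the free energy is $f(\beta)=\lim N^{-1}\ln Z_N=\ln\|T_\beta\|$. Below, $X\simeq Y$ means $X/Y\to1$. The notation $X\lesssim Y$ means $X\le CY$, with $C$ independent of the position and of the (sufficiently large) system size.

The Green function $g_\beta(s)=\langle\ve,(1+s-T_\beta)^{-1}\ve\rangle$ satisfies $1/g_\beta=1/g_0-\beta$. Hence $f=0$ up to the point $\beta_{tr}=1/g_0(0+)$. We assume $\beta_{tr}>0$, that is, the transition occurs at a finite depth of the well. For $\delta=\beta-\beta_{tr}>0$ we have
\be
f=\ln(1+s),\qquad G(s)=\delta,\qquad \mbox{where}\quad G(s)\equiv 1/g_{\beta_{tr}}(s).
\label{eq:G}
\ee
We say that the transition has order $\theta$ if $f\simeq f_0\delta^{\theta}$ as $\delta\searrow0$, with $0<f_0<\infty$. Throughout, $1<\theta<\infty$ and $\nu=1/\theta$.

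Let $h$ solve $T_{\beta_{tr}}h=h$ with $h_1=1$. It is the limit as $s\searrow0$ of the positive vectors $(1+s-T_0)^{-1}\ve/g_0(s)$. It has no zeros, because a zero would force zeros at both neighbors. Define the conductances $c_k$, masses $m_k$ and resistances $x_k$ by
\be
c_0=\beta_{tr},\quad c_k=a_kh_kh_{k+1},\quad m_k=h_k^2=c_{k-1}+c_k,\quad x_k=\sum_{j=1}^{k-1}\frac1{c_j},
\label{eq:c}
\ee
and let $M(x)=\sum_{x_k\le x}m_k$. The matrix $T_{\beta_{tr}}$ is the symmetrized transition matrix of the random walk with conductances $c_k$, where $c_0$ is a loop at $k=1$. This walk is recurrent because $g_{\beta_{tr}}(0+)=\infty$, so $x_k\to\infty$.

The construction can be reversed. Take any positive $c_0,c_1,\dots$ with $c_0+c_1=1$ and $\sum c_k=\sum1/c_k=\infty$, and put
\be
a_k=\frac{c_k}{\sqrt{(c_{k-1}+c_k)(c_k+c_{k+1})}}.
\label{eq:inv}
\ee
The walk is null recurrent, so $\|T_{c_0}\|=1$ and the point $1$ belongs to the essential spectrum. Therefore $\|T_0\|=1$. Since $g_{c_0}(0+)=\infty$, we get $\beta_{tr}=c_0$.

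Write $\Phi(k)=h_ku(x_k)$ with $u$ linear between the points $x_k$. The equation $T_\beta\Phi=(1+s)\Phi$ becomes the equation of a string,
\be
du'(x)=s\,u(x)\,dM(x),\qquad u'(0-)=-\delta\,u(0).
\label{eq:string}
\ee
For $s>0$ the vector $(1+s-T_{\beta_{tr}})^{-1}\ve$ corresponds to a positive decreasing solution of the first equation. Indeed, $u(x_k)/u(0)$ is the generating function of the first passage time from $k$ to $1$. For this solution $G(s)=-u'(0-)/u(0)$, so $1/G$ is Krein's characteristic function of the string $M$.

Kasahara's theorem \cite{kasahara,kw} states that, for a string of infinite length and $0<\nu<1$, one has $M(x)\simeq Ax^{\theta-1}$ as $x\to\infty$ if and only if $G(s)\simeq\kappa s^{\nu}$ as $s\to0$. The constants are related as for the pure power string, whose decreasing solution is $\sqrt x\,K_\nu(2\sqrt{s\Lambda x^{\theta}})$:
\be
\kappa=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,\Lambda^{\nu},\qquad \Lambda=\nu(1-\nu)A.
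\label{eq:kappa}
\ee
Combining this with \eq{eq:G}, we conclude that the transition has order $\theta$ if and only if
\be
M(x)\simeq A\,x^{\theta-1}\quad\mbox{for some } A>0,\qquad\mbox{and then}\quad f_0=\kappa^{-\theta}.
\label{eq:crit}
\ee

These asymptotics can be differentiated. We have $G(s)=1+s-\beta_{tr}-a_1^2\hat g(s)$, where $\hat g$ is the Green function of the lattice with the first site removed. Thus $G'$ is completely monotone. By the monotone density theorem, $\epsilon^{-\nu}G(\epsilon s)\to\kappa s^\nu$ as $\epsilon\to0$, locally uniformly in $s>0$ and with all derivatives. The inverse functions converge in the same sense, which gives
\be
f^{(j)}(\beta)=f_0\,\theta(\theta-1)\cdots(\theta-j+1)\,\delta^{\theta-j}+o(\delta^{\theta-j}).
\label{eq:der}
\ee
For integer $\theta$, the derivative of order $\theta$ is therefore the first one that jumps.

\section{Midpoint of the bridge: Universal crossover and the fractal dimension}
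\label{sect:3}

In this Section we assume only that the transition has order $\theta$. Introduce the scaled variables
\be
L=n^{\nu},\qquad y_k=x_k/L,\qquad M_L(y)=L^{1-\theta}M(Ly),\qquad w_L=L(\beta-\beta_{tr}).
\label{eq:scale}
\ee
By \eq{eq:crit}, $M_L(y)\to M_\infty(y)=Ay^{\theta-1}$. We let $\beta\ge0$ depend on $n$ so that $w_L\to w\in[-\infty,\infty)$. Any fixed $\beta<\beta_{tr}$ corresponds to $w=-\infty$, and formulas at $w=-\infty$ are understood as limits. We first find the limit of $v_n$ at bounded $y$ and then control its tail.

Let $\mu_\beta(d\lambda)$ be the spectral measure of $T_\beta$ in the state $\ve$, and put $r=(1+w_L^2)^{-1/2}$. Let $\rho_L$ be the image of $r^{-2}L^{\theta-1}\mu_\beta$ under $E=n(1-\lambda)$. Fix $s_0\ge1$ with $\kappa s_0^\nu>w$. For large $n$ the support of $\rho_L$ lies in $E>-s_0$, and for $s>s_0$
\be
\int\frac{d\rho_L(E)}{s+E}=\frac{1+w_L^2}{L\,G(s/n)-w_L}.
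\label{eq:stiel}
\ee
Since $LG(s/n)\to\kappa s^\nu$ with derivatives, the $s$-derivatives of \eq{eq:stiel} converge, also when $w=-\infty$. The first derivative gives the uniform bound $\rho_L((-\infty,E])\lesssim1+E^2$. The second identifies every vague limit point of $\rho_L$. Stieltjes inversion shows that the limit $\rho_w$ has the density
\be
\frac{d\rho_w}{dE}=\frac{1+w^2}{\pi}\,\frac{\kappa E^{\nu}\sin\pi\nu}{\kappa^2E^{2\nu}-2\kappa wE^{\nu}\cos\pi\nu+w^2}\qquad(E>0).
\label{eq:rho}
\ee
For $w>0$ it also has an atom of mass $(1+w^2)\theta f_0w^{\theta-1}$ at $E=-f_0w^{\theta}$. This is the spectral measure of the string $M_\infty$ with the boundary condition $u'(0)=-wu(0)$.

By \eq{eq:string}, the solution of $T_\beta\Phi=\lambda\Phi$ with $\Phi(1)=1$ is $h_k\varphi_L(y_k;E)/r$, where
\be
\varphi_L(y;E)=r(1-w_Ly)-E\int_{[0,y]}(y-z)\,\varphi_L(z;E)\,dM_L(z).
\label{eq:volt}
\ee
The $j$th term of the iteration series contains a product of $j$ gaps of total length at most $y$. This product is at most $(y/j)^j\le y^j/j!$, and the ordered integration contributes at most $M_L(y)^j/j!$. Hence $|\varphi_L|\le(1+y)\exp[2\sqrt{|E|yM_L(y)}\,]$. The series converges term by term, locally uniformly in $(y,E)$, to
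\be
\varphi_w(y;E)=\frac{{}_0F_1(;1-\nu;-\Lambda Ey^{\theta})-w\,y\;{}_0F_1(;1+\nu;-\Lambda Ey^{\theta})}{\sqrt{1+w^2}}.
\label{eq:phi}
\ee
The bounds on $\rho_L$ and $\varphi_L$, together with $(1-E/n)^n\le e^{-E}$, now give
\be
F_L(y)\equiv\int_{E<n}\Big(1-\frac En\Big)^{n}\varphi_L(y;E)\,d\rho_L(E)\;\to\; F_w(y)\equiv\int e^{-E}\varphi_w(y;E)\,d\rho_w(E)
\label{eq:F}
\ee
locally uniformly in $y$.

The function $F_L$ accounts for the eigenvalues $\lambda>0$. For the negative ones we use $ST_\beta S=-T_{-\beta}$, where $S={\rm diag}(1,-1,1,\dots)$. Mark by a bar the quantities in which $\beta$ is replaced by $-\beta$. Then $\bar w_L\to-\infty$ and $\bar r\le r$, and the spectral theorem gives
\be
v_n(k)=h_kL^{1-\theta}\left[rF_L(y_k)+(-1)^{n+k-1}\,\bar r\bar F_L(y_k)\right],\qquad \|v_n\|^2\gtrsim r^2L^{1-\theta}.
\label{eq:vn}
\ee
If $w$ is finite, then $\bar r/r\to0$ and the second term is negligible. If $w=-\infty$, both $F_L$ and $\bar F_L$ tend to $F_{-\infty}$, and the cross term in $v_n^2$ averages out. To see this, note that
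\be
\sum_{j=1}^{k}(-1)^jm_j=(-1)^kc_k-c_0 .
\label{eq:alt}
\ee
After multiplication by $L^{1-\theta}$, this is bounded by twice the largest atom of $M_L$ in $[0,y_k]$. That atom tends to zero at bounded $y_k$, because $M_\infty$ is continuous. In both cases, on bounded intervals of $y$, the measure $Q_N$ becomes proportional to $F_w^2\,dM_\infty$.

To control the tail, put $s=s_0+1$ and consider the vector
\be
R=\sum_{j\ge0}(1+s/n)^{-j-1}v_j,\qquad R(k)=g_\beta(s/n)\,h_k\Psi(y_k).
\ee
Here $\Psi$ is the decreasing solution of $d\Psi'=s\Psi\,dM_L$ with $\Psi(0)=1$, and $g_\beta(s/n)\lesssim Lr$ by \eq{eq:stiel}. Since $s\ge1$,
\be
-\Psi'(y)\ge\int_{(y,\infty)}\Psi\,dM_L .
\label{eq:flux}
\ee
Integrating from $y$ to $2y$ we obtain, for $y\ge1$,
\be
\Psi(y)\ge y\,\Psi(4y)\,[M_L(4y)-M_L(2y)]\gtrsim y^{\theta}\,\Psi(4y).
\label{eq:decay}
\ee
By iteration, $\Psi$ decays faster than any power of $y$, uniformly in $L$. The same is then true of $\epsilon(y)=\sup_L\big(\int_{(y,\infty)}\Psi^2dM_L\big)^{1/2}$. If $\Pi_y$ projects on the sites with $y_k>y$, then by \eq{eq:vn}
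\be
\|\Pi_yR\|\lesssim rL^{(\theta+1)/2}\epsilon(y)\lesssim n\,\|v_n\|\,\epsilon(y).
\ee

All entries of $v_j$ are nonnegative, so $\sum_{j=0}^{J-1}v_{n+2j}\le e^{3s}R$ entrywise for $1\le J\le n$. Moreover, $\|(1-T_\beta^2)v_n\|\lesssim\|v_n\|/n$, because the integrals of $E^2e^{-2E}$ against $\rho_L$ and $\bar\rho_L$ are bounded. As $\|T_\beta\|^{2n}\le e^{2s}$, it follows that $\|v_{n+2j}-v_n\|\lesssim(j/n)\|v_n\|$ for $j\le n$. Averaging over $j<J$ yields
\be
\frac{\|\Pi_yv_n\|}{\|v_n\|}\lesssim\frac{J-1}{n}+\frac nJ\,\epsilon(y).
\ee
For $y$ so large that $\epsilon(y)\le1$, the choice $J=\lceil n\sqrt{\epsilon(y)}\rceil$ gives $Q_N(y_k>y)\lesssim\epsilon(y)$.

We have thus proved that the scaled midpoint $y_k=x_k/n^{1/\theta}$ converges in distribution, and with all moments, to the law with density
\be
P_w(y)\propto y^{\theta-2}F_w(y)^2 .
\label{eq:law}
\ee
Up to the units of $y$ and $w$, this law depends on the amplitudes only through $\theta$. In the desorbed phase and at the critical point, \eq{eq:F} can be integrated term by term, with the result
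\be
P_{-\infty}(y)\propto y^{\theta}e^{-2\Lambda y^{\theta}},\qquad P_0(y)\propto y^{\theta-2}e^{-2\Lambda y^{\theta}}.
\label{eq:closed}
\ee

The law $P_w$ is continuous in $w\in[-\infty,\infty)$, since the convergence holds along every sequence $w_L\to w$. As $w\to+\infty$, Parseval's identity shows that the continuous spectrum contributes a bounded amount to $\int F_w^2\,dM_\infty$, while the contribution of the atom diverges. The atom is a bound state of width proportional to $1/w$, so $P_w$ collapses to $y=0$. The crossover from the desorbed to the adsorbed state therefore has width $N^{-1/\theta}$ in $\beta$.

We now return to the lattice distance. We say that the chain has fractal dimension $D_f$ if the median $k_N$ of $Q_N$ at $\beta=0$ satisfies $k_N\simeq{\rm const}\,N^{1/D_f}$. By \eq{eq:closed}, $x_{k_N}\simeq{\rm const}\,N^{1/\theta}$. Since $x_k$ is increasing, the fractal dimension equals $D_f$ if and only if
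\be
x_k\simeq B\,k^{D_f/\theta}\quad\mbox{for some } B>0.
\label{eq:Df}
\ee
In that case $k/n^{1/D_f}$ converges with all moments to $(y/B)^{\theta/D_f}$, for every $w$. The mean and the standard deviation of the midpoint thus have the same exponent as the median. The relation $\theta=D_f$ of \cite{gnv} holds precisely when the resistance grows linearly with the distance.

\section{Tailoring the hopping amplitudes: Attainable pairs of exponents}
\label{sect:4}

Equations \eq{eq:crit} and \eq{eq:Df} say that the resistance and the mass of the first $k$ sites grow as $k^{D_f/\theta}$ and $k^{D_f-D_f/\theta}$. The two exponents add up to $D_f$, as in the Einstein relation for diffusion on fractals \cite{havlin}. The Cauchy--Schwarz inequality gives
\be
(k-1)^2\le\sum_{j=1}^{k-1}\frac1{c_j}\,\sum_{j=1}^{k-1}c_j\le x_kM(x_k)\simeq Ax_k^{\theta},
\ee
so that $D_f\ge2$.

There is no other constraint. Given $\theta>1$ and $D_f\ge2$, insert into \eq{eq:inv} the conductances
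\be
c_k\propto(k+1)^{\,q+(-1)^k\tau},\qquad q=\frac{D_f}2-\frac{D_f}\theta,\qquad\tau=\frac{D_f}2-1 .
\label{eq:family}
\ee
For $\tau>0$ the even bonds dominate the mass and the odd bonds dominate the resistance. For every $\tau\ge0$,
\be
x_k\simeq{\rm const}\;k^{1-q+\tau}={\rm const}\;k^{D_f/\theta},\qquad M(x_k)\simeq{\rm const}\;k^{1+q+\tau}={\rm const}\;k^{D_f-D_f/\theta}.
\label{eq:sums}
\ee
These are \eq{eq:Df} and \eq{eq:crit}. Hence the set of attainable pairs with $1<\theta<\infty$ is exactly
\be
\{(\theta,D_f):\ \theta>1,\ D_f\ge2\}.
\label{eq:set}
\ee

For $\theta=D_f=3$ a particularly simple choice is $c_{2j}=1/2$, $c_{2j-1}=j/2$. It gives the alternating amplitudes
\be
a_{2j-1}=\frac{j}{j+1},\qquad a_{2j}=\frac1{\sqrt{(j+1)(j+2)}}\qquad(j=1,2,\dots).
\label{eq:dimer}
\ee
Here $\beta_{tr}=1/2$, $x_k\simeq k$ and $M(x)\simeq x^2/8$, so $\Lambda=1/36$ and
\be
f(\beta)\simeq\frac43\left[\frac{\Gamma(1/3)}{\Gamma(2/3)}\right]^3\Big(\beta-\frac12\Big)^3\qquad(\beta\searrow 1/2).
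\label{eq:cubic}
\ee
By \eq{eq:der}, $f'$ and $f''$ are continuous and $f'''$ jumps by $8[\Gamma(1/3)/\Gamma(2/3)]^3$. The transition width is $N^{-1/3}$. By \eq{eq:closed}, the variable $z=k/N^{1/3}$ has a limiting density proportional to $z^3e^{-z^3/9}$ for $\beta<1/2$, and to $ze^{-z^3/9}$ at $\beta=1/2$. All three properties sought in \cite{gnv} hold exactly for these amplitudes.

We next show that oscillations of the amplitudes are unavoidable when $D_f>2$. Suppose that the exponents $(\theta,D_f)$ exist and that at least one of the two conditions
\be
\sum_{j=k}^{2k}\Big(a_j-\frac12\Big)_{+}=O(1/k),\qquad\sum_{j=k}^{2k}\Big(a_j-\frac12\Big)_{-}=O(1/k)
\label{eq:rigid}
\ee
holds, where $(\cdot)_\pm$ denote the positive and negative parts. This covers $a_k=1/2+O(k^{-2})$. It also covers every eventually monotone sequence, since then one of the sums vanishes for large $k$. For a finitely supported $\Phi\ge0$ with $\Phi(1)=0$,
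\be
0\le\langle\Phi,(1-T_0)\Phi\rangle=\frac12\sum_j[\Phi(j+1)-\Phi(j)]^2-2\sum_j\Big(a_j-\frac12\Big)\Phi(j)\Phi(j+1).
\label{eq:form}
\ee
Take for $\Phi$ a trapezoid equal to $1$ on $[k,2k+1]$ and to $0$ outside $[k/2,4k]$. Then \eq{eq:form} shows that the second condition in \eq{eq:rigid} implies the first, so we may assume the first.

Now let $\Phi$ vanish outside the open interval $(k,k+\eta k)$, with a fixed small $\eta$. We have $\max\Phi^2\lesssim\eta k\sum_j[\Phi(j+1)-\Phi(j)]^2$. For small enough $\eta$, the last term of \eq{eq:form} therefore removes at most half of the first, and
\be
\langle\Phi,(1-T_0)\Phi\rangle\gtrsim k^{-2}\|\Phi\|^2 .
\ee
Choose $\Phi(j)=h_ju(x_j)$, where $u$ is a tent function of $x$ of unit height on this interval. The left side equals $\sum_jc_j[u(x_{j+1})-u(x_j)]^2\lesssim1/x_k$. By \eq{eq:crit} and \eq{eq:Df}, $\|\Phi\|^2\gtrsim x_k^{\theta-1}$. Thus $x_k^{\theta}\lesssim k^2$, and we conclude that either condition in \eq{eq:rigid} forces $D_f=2$.

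The power $k^{-2}$ cannot be improved. Let $q$ and $\tau>0$ be as in \eq{eq:family}, let $0<\varepsilon<1$, and for $k\ge3$ take
\be
c_k=k^{q}\exp[\varrho_k\cos(k^{\varepsilon})],\qquad\varrho_k=\tau\ln k+\tfrac12\ln\ln k .
\ee
Consecutive conductances have ratio tending to $1$, so sums may be replaced by integrals. Over one period of the cosine, $\varrho_k$ changes by $o(1)$ and $k$ changes by a factor $1+o(1)$. The mean of $\exp(\pm\varrho_k\cos)$ over a period is $I_0(\varrho_k)\simeq k^\tau/\sqrt{2\pi\tau}$. Hence \eq{eq:sums} still holds. With $d_k=\ln(c_{k+1}/c_k)$, Eq. \eq{eq:inv} gives
\be
a_k-\tfrac12=O\big(|d_k-d_{k-1}|+d_k^2+d_{k-1}^2\big)=O\big(k^{-2+2\varepsilon}\ln^2k\big).
\ee
So, for any $\sigma<2$, every pair with $D_f>2$ in \eq{eq:set} is realized by amplitudes within $O(k^{-\sigma})$ of the uniform ones.

\section{Descending amplitudes on a finite lattice: True and apparent order}
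\label{sect:5}

Take any amplitudes $a_k$ with exponents $(\theta,D_f)$. On the lattice $k=1,\dots,K$ replace them by
\be
b_k=a_k\,\omega_k,\qquad\omega_k=[1-(k/K)^p]^{\chi}\qquad(p,\chi>0),
\label{eq:b}
\ee
and denote the new transfer matrix by $T_\beta^{(K)}$. The symbols $\beta_{tr}$, $h_k$, $c_k$, $x_k$ and $M$ still refer to $a_k$. The model of \cite{gnv} is the case $a_k=1/2$, $p=1$. Its transfer matrix is $2K^{\chi}T_\beta^{(K)}$ and its stickiness is $\tilde\beta=2\beta$.

Since $\omega_k\le1$, we have $Z_N^{(K)}\le Z_N$. For a fixed even $j\le N$, Jensen's inequality for the spectral measure gives $(Z_N^{(K)})^{1/N}\ge(Z_j^{(K)})^{1/j}$. The right side tends to $Z_j^{1/j}$ as $K\to\infty$. Letting $j\to\infty$ afterwards, we get
\be
\lim_{N,K\to\infty}N^{-1}\ln Z_N^{(K)}=f(\beta),
\label{eq:same}
\ee
whatever the relative growth of $N$ and $K$. For the model of \cite{gnv}, $f$ is thus the free energy of the uniform lattice: $f=0$ for $\tilde\beta\le1$, and $f=\ln[(\tilde\beta+\tilde\beta^{-1})/2]$ for $\tilde\beta>1$. That transition is of 2nd order for every $\chi$.

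The descending factor does change the finite-size behavior. Keep the definitions of $y_k$, $M_L$ and $w_L$ in \eq{eq:scale}, but now set
\be
\ell=(K^p/\chi)^{1/(D_f+p)},\qquad L=\ell^{D_f/\theta}.
\label{eq:ell}
\ee
Assume that $K\to\infty$, $w_L\to w\in[-\infty,\infty)$ and $N/(\ell^{D_f}\ln K)\to\infty$. The last condition holds for $N\propto K$ whenever $pD_f<D_f+p$, in particular for $p=1$.

Write $\Phi(k)=L^{(1-\theta)/2}h_kU(y_k)$, with $U$ piecewise linear and zero from $y_{K+1}$ on. Then $\|\Phi\|^2=\int U^2dM_L$, and
\be
{\cal E}_K(U)\equiv L^{\theta}\langle\Phi,(1-T^{(K)}_\beta)\Phi\rangle=\int\omega\,U'^2dy+\int W_KU^2dM_L-w_LU(0)^2 .
\label{eq:EK}
\ee
Here $\omega(y)=\omega_k$ on $(y_k,y_{k+1})$, and
\be
W_K(y_k)=\ell^{D_f}\,\frac{(1-\omega_{k-1})c_{k-1}+(1-\omega_k)c_k}{c_{k-1}+c_k}.
\ee
On bounded intervals the spacing of the $y_k$ tends to zero, $\omega\to1$, and $W_K\to W(y)=(y/B)^{p\theta/D_f}$ uniformly. The inequality $1-(1-t)^\chi\ge\min(1,\chi)\,t$ also gives $W_K(y_k)\gtrsim W(y_k)$ for all $y_k\ge1$. The limiting form is
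\be
{\cal E}(U)=\int U'^2dy+\int WU^2dM_\infty-wU(0)^2,
\label{eq:E}
\ee
where for $w=-\infty$ the last term is replaced by the constraint $U(0)=0$. This Sturm--Liouville problem is regular at $0$ and has a confining potential. It has simple eigenvalues $E_1(w)<E_2(w)<\dots$ and a normalized positive ground state $U_w$. For finite $w$ we have $E_1(w)<E_1(-\infty)$, since $U_{-\infty}$ is an admissible trial function that violates the boundary condition.

We prove convergence of the low eigenvalues by a variational argument similar to that of \cite{rrv}. Interpolating smooth compactly supported trial functions and using the min-max principle, we get $\limsup E_j^{(K)}\le E_j(w)$.

For the converse, let $\int U_K^2dM_L=1$ with ${\cal E}_K(U_K)$ bounded above. For every $\eta>0$, some atom of $M_L$ in $[0,\eta]$ has $U_K^2\le1/M_L(\eta)$. Therefore
\be
U_K(0)^2\le\frac{2}{M_L(\eta)}+2\eta\int_0^\eta U_K'^2dy .
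\ee
Taking $\eta$ small, we see that $U_K(0)$ and each of the three terms in \eq{eq:EK} are bounded. Along a subsequence, $U_K$ converges locally uniformly to some $U$, and the derivatives converge weakly on bounded intervals. If $w=-\infty$, then $U(0)=0$. No norm escapes to infinity, because $W_K\gtrsim W$, and lower semicontinuity gives ${\cal E}(U)\le\liminf{\cal E}_K(U_K)$. Apply this to the first two eigenvectors and their linear combinations. It follows that $E_j^{(K)}\to E_j(w)$ for $j=1,2$, and that the ground state, from now on denoted $U_K$, converges to $U_w$.

Summing the eigenvalue equation over the sites to the right or to the left of $y$ gives
\be
-\omega U_K'(y)=\int_{(y,\infty)}(W_K-E_1^{(K)})U_K\,dM_L=w_LU_K(0)-\int_{[0,y]}(W_K-E_1^{(K)})U_K\,dM_L .
\label{eq:sumrule}
\ee
By the first equality, $U_K$ obeys \eq{eq:flux} beyond some fixed $y$. As in \eq{eq:decay}, it decays faster than any power, uniformly in $K$.

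The second equality controls the value at the boundary. For $w=-\infty$, integrating it over $y\in[0,1]$ and passing to the limit gives $|w_L|U_K(0)\to U_{-\infty}'(0)>0$. For finite $w$ we have $U_K(0)\to U_w(0)>0$. In both cases the normalized top eigenvector $\psi$ of $T_\beta^{(K)}$ satisfies $\psi(1)\gtrsim L^{-(\theta+1)/2}$.

Now expand $v_n$ in eigenvectors. The bottom of the spectrum of $T^{(K)}_\beta$ is minus the top of the spectrum of $T^{(K)}_{-\beta}$, to which the case $w=-\infty$ applies. Keep the largest eigenvalue $\lambda_1$ and, if $w=-\infty$, also the smallest one. All other eigenvalues satisfy $|\lambda|\le\lambda_1(1-\eta\ell^{-D_f})$ for some fixed $\eta>0$. Their relative contribution to $v_n$ is at most $\exp(-\eta n\ell^{-D_f})/\psi(1)$. This is smaller than any power of $1/K$, so it affects no moment of the midpoint. For $w=-\infty$ the two retained vectors have the same limiting profile up to the sign matrix $S$, and their cross term vanishes by \eq{eq:alt}.

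Hence the scaled midpoint $y_k$ converges in distribution, and with all moments, to
\be
U_w(y)^2\,dM_\infty(y),\qquad\mbox{with}\quad k/\ell\to(y/B)^{\theta/D_f}.
\label{eq:law2}
\ee
As in Section \ref{sect:3}, this law is continuous in $w$ and collapses to $y=0$ as $w\to+\infty$. For the collapse, use as a trial function the normalized ground state $V_w$ of \eq{eq:E} with $W=0$. This gives $\int WU_w^2dM_\infty\le\int WV_w^2dM_\infty$, which tends to zero because $V_w$ has width proportional to $1/w$.

The span is thus proportional to $\ell$ and the transition width to $1/L$. If these are written as $K^{1/D_{\rm app}}$ and $K^{-1/\theta_{\rm app}}$, as in the finite-size analysis of \cite{gnv}, then
\be
D_{\rm app}=1+\frac{D_f}{p},\qquad\theta_{\rm app}=\theta\,\frac{D_{\rm app}}{D_f}.
\label{eq:app}
\ee
The ratio of the order to the fractal dimension is preserved, but the two exponents are not. For $p=1$ and $\theta=D_f$, both are raised by one.

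In the model of \cite{gnv} we have $\theta=D_f=2$, $A=1/2$ and $B=2$, so $\theta_{\rm app}=D_{\rm app}=3$ for every $\chi>0$. The variable $\zeta=(2\chi/K)^{1/3}k$ has the limiting density
\be
P(\zeta)\propto{\rm Ai}^2(\zeta+t),\qquad-\frac{{\rm Ai}'(t)}{{\rm Ai}(t)}=\lim\,(\tilde\beta-1)\Big(\frac{K}{2\chi}\Big)^{1/3},
\label{eq:airy}
\ee
where $t$ is the largest root of the second equation. In the desorbed phase $t$ is the largest zero of ${\rm Ai}$.

Descending amplitudes can also give a true 3rd-order transition. The conductances $c_k=(1+\frac1{3k})c_{k-1}$, $c_0=3/7$, have $x_k\simeq{\rm const}\,k^{2/3}$ and $M(x_k)\simeq{\rm const}\,k^{4/3}$. They define a walk of the inverse-square type \cite{cdh,alexander} with $\theta=3$ and $D_f=2$:
\be
a_k=\frac12\sqrt{1+\frac5{(6k+1)(6k+7)}}.
\label{eq:bessel}
\ee
After multiplication by $(1-k/K)^\chi$ the order is still $3$ and the span is $K^{1/3}$, while the width is $K^{-2/9}$. Table \ref{tab:01} collects these examples.

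\begin{table}[ht]
\begin{tabular}{l@{\hspace{1cm}}c@{\hspace{1cm}}c@{\hspace{1cm}}c}
\hline\hline
Hopping amplitudes & Order $\theta$ & Span & Transition width\\ \hline
uniform & 2 & $N^{1/2}$ & $N^{-1/2}$\\
$(1-k/K)^{\chi}$, Ref. \cite{gnv} & 2 & $N^{1/3}$ & $N^{-1/3}$\\
Eq. \eq{eq:bessel} & 3 & $N^{1/2}$ & $N^{-1/3}$\\
Eq. \eq{eq:bessel} times $(1-k/K)^{\chi}$ & 3 & $N^{1/3}$ & $N^{-2/9}$\\
Eq. \eq{eq:dimer} & 3 & $N^{1/3}$ & $N^{-1/3}$\\
Eqs. \eq{eq:inv}, \eq{eq:family} & any $\theta>1$ & $N^{1/D_f}$, any $D_f\ge2$ & $N^{-1/\theta}$\\
\hline\hline
\end{tabular}
\caption{Exponents of the adsorption transition for different amplitudes. Where $K$ appears, $N\propto K$.}
\label{tab:01}
\end{table}

\section{Discussion}
\label{sect:6}

We have determined which continuous power-law transitions can be produced by nearest-neighbor hopping amplitudes on a half-line. Sections \ref{sect:2} and \ref{sect:3} show that the order is fixed by the growth of mass with resistance, and the fractal dimension by the growth of resistance with distance. Section \ref{sect:4} shows that the two can be chosen independently, subject only to $D_f\ge2$. The line $\theta=D_f$ proposed in \cite{gnv} is therefore realized for every $D_f\ge2$, although for $D_f>2$ it requires oscillating amplitudes. It cannot be realized for $1<D_f<2$.

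The transition width measures the order when the amplitudes do not depend on the system size. When they do, the chain is confined on a time scale $\ell^{D_f}$ much shorter than $N$, and it is this scale that rounds the transition. For example, take $\theta=D_f\in[2,3)$ and $p=D_f/2$ in \eq{eq:app}. The span is then $K^{1/3}$ and the width is $K^{-1/3}$. Together with \eq{eq:dimer}, this shows that the two exponents measured in \cite{gnv} are compatible with every true order from $2$ to $3$.

Our classification does not cover first-order transitions, essential singularities, or logarithmic corrections. We have also treated only the midpoint of the bridge. The scaling limit of the whole path, and the attainable exponents on trees, where the squared amplitudes must be proportional to integer branching numbers, are left for future work.

\end{document}
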